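\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\begin{document}
\title{Double Ore extensions need not be Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A hereditary Noetherian domain is constructed which has a double Ore
extension, in two commuting variables, that is neither right nor left
Noetherian. Counterexamples with a Noetherian domain as base are
deduced for every field and every value of the parameters of the
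extension. This answers a question of J. J. Zhang and J. Zhang
\cite{ZZ1}.
\end{abstract}
\maketitle
\let\leq=\leqslant \let\geq=\geqslant

\section{Introduction}

\subsection{}\label{start}
Double Ore extensions were introduced in \cite{ZZ1} as a means of
building Artin--Schelter regular algebras. They adjoin two variables
to a ring at once, in such a way that neither variable need generate
an Ore extension on its own. Let $T$ be an algebra over a field $k$,
and let $p_{12},p_{11}\in k$ with $p_{12}\neq0$. A $k$-algebra
$R\supseteq T$ is a \emph{double Ore extension} of $T$, with
\emph{parameter} $(p_{12},p_{11})$, if it has elements $y_1,y_2$ such
that
\begin{enumerate}[(i)]
\item $y_2y_1=p_{12}y_1y_2+p_{11}y_1^2+\tau_1y_1+\tau_2y_2+\tau_0$ for
some $\tau_0,\tau_1,\tau_2\in T$;
\item the monomials $y_1^iy_2^j$ are a basis of ${}_TR$, and the
monomials $y_2^jy_1^i$ are a basis of $R_T$;
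\item $Ty_1+Ty_2+T=y_1T+y_2T+T$.
\end{enumerate}
The extension is \emph{trimmed} if the $\tau_i$ are zero and
$Ty_1+Ty_2=y_1T+y_2T$. It is then a graded ring
$R=\bigoplus_{n\geq0}R_n$, with $R_0=T$ and $y_1,y_2\in R_1$.

\subsection{}\label{history}
An Ore extension $T[y;\sigma,\delta]$ of a Noetherian ring, with
$\sigma$ bijective, is Noetherian. Zhang and Zhang \cite{ZZ1} asked
whether double Ore extensions have the same property. The known
evidence is positive. The answer is yes for those double extensions
which are iterated Ore extensions, a class studied in \cite{CLM}, and
for the 26 families of regular algebras of dimension four found in
\cite{ZZ2}. Moreover a trimmed double extension is a noncommutative
symmetric algebra of a bimodule of rank two. Such algebras were shown
to be Noetherian over smooth commutative schemes by Van den Bergh
\cite{VdB}; see Chan and Nyman \cite{CN} for bimodules over fields.

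\subsection{The Noetherian property}\label{main}
We show that the answer is no. The base can have global dimension
one, the variables can commute, and no lower order terms are needed.
The words ``Noetherian'' and ``hereditary'' refer to both sides unless
one is specified.

\begin{thma}
Let $k$ be a field of characteristic zero. There are a $k$-algebra
$T$ which is a hereditary Noetherian domain, and a trimmed double Ore
extension $R$ of $T$ with $y_2y_1=y_1y_2$, such that $R$ is neither
right nor left Noetherian.
\end{thma}

Thus a twisted tensor product of a Noetherian algebra with
$k[y_1,y_2]$ need not be Noetherian, even when the twisting map is
bijective and preserves the degree in $y_1,y_2$. No choice of field or
parameter restores the Hilbert basis theorem:

\begin{thmb}
Let $k$ be any field and let $p_{12},p_{11}\in k$ with $p_{12}\neq0$.
There is a $k$-algebra which is a Noetherian domain of finite global
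dimension, and which has a trimmed double Ore extension with parameter
$(p_{12},p_{11})$ that is neither right nor left Noetherian.
\end{thmb}

Our base rings are localisations of free algebras on infinitely many
generators, or Laurent and polynomial extensions of these. We do not
settle the restricted form of the question in which the base is
required to be affine or connected graded.

\subsection{Growth of length}\label{growth}
Throughout the paper, $(K,q)$ denotes one of the following: a field
$K$ of characteristic zero with $q=1$, or a rational function field
$K=k(q)$ over an arbitrary field $k$. Define integers
$1,3,8,21,\ldots$ by
\begin{equation}\label{mn}
m_0=1,\qquad m_1=3,\qquad m_{n+1}=3m_n-m_{n-1}.
\end{equation}
Theorems A and B are consequences of

\begin{thmc}
There are a $K$-algebra $T$ which is a hereditary Noetherian domain, a
trimmed double Ore extension $R$ of $T$ with $y_2y_1=qy_1y_2$, and a
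nonzero non-unit $x\in T$, such that for all $n\geq0$
\[R_n/xR_n\cong(T/xT)^{m_n}\qquad\text{and}\qquad
R_n/R_nx\cong(T/Tx)^{m_n}\]
as right and left $T$-modules respectively.
\end{thmc}

So $R_n$ is free of rank $n+1$ on each side, and yet tensoring with it
multiplies the length of $T/xT$ by a factor exponential in $n$.

\subsection{Methods}\label{methods}
Theorems A and B are deduced from Theorem C in \S\ref{deduce}, by the
counting argument which Stephenson and Zhang \cite{SZ} used for graded
algebras of exponential growth.

The extension in Theorem C comes from an action on $T$ of the category
of representations of $SL_2$, or of its quantum analogue
(\S\ref{actions}). The numbers $m_n$ are the dimensions of the simple
objects under a second fibre functor, of the kind studied by Bichon
\cite{Bi} and by Etingof and Ostrik \cite{EO}. In \S\ref{seed} we
build a universal algebra $A$ on which the two fibre functors are
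related by an element $x$. It is a localisation of a free algebra, so
Cohn's theory of torsion modules, recalled in \S\ref{free}, applies to
it. In \S\ref{full} we show that the action preserves full matrices,
adapting a density filtration argument of Bartholdi \cite{Bar}.
Finally, in \S\ref{ore}, we invert enough matrices to reach an Ore
domain while keeping $x$ a non-unit. The idea of obtaining the Ore
condition by inverting generic linear combinations goes back to Cohn;
compare \cite{CS}. Here it has to be carried out compatibly with the
action.

\section{Theorems A and B}\label{deduce}

\subsection{Proof of Theorem A}\label{proofA}
Theorem A is the case $(K,q)=(k,1)$ of the following.

\begin{prop}
The ring $R$ of Theorem C is neither right nor left Noetherian.
\end{prop}
\begin{proof}
The right ideals of $T$ are finitely generated and projective, hence
reflexive. So a strictly descending chain of right ideals containing
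$xT$ dualises to a strictly ascending chain of submodules of
$Tx^{-1}\cong{}_TT$. It follows that $T/xT$ has finite length
$\ell>0$.

Let $M=R/xR$, so that $M_n\cong(T/xT)^{m_n}$. Suppose that we have
chosen $T$-submodules $C_i\subseteq M_i$ isomorphic to $T/xT$, for
$1\leq i<n$. The module $C_iR_{n-i}$ is an image of
$(T/xT)\otimes_TR_{n-i}$, so has length at most $\ell m_{n-i}$. By
(\ref{mn}), $m_{j+1}>2m_j$ for all $j$, whence
\[m_1+\cdots+m_{n-1}<m_n.\]
Therefore $\sum_{i<n}C_iR$ does not contain $M_n$, and we can choose a
summand $C_n\cong T/xT$ of $M_n$ which it does not contain. The
submodules $\sum_{i\leq n}C_iR$ of the cyclic module $M$ are strictly
increasing. The same proof applies to $R/Rx$.
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}
Take $T$ and $R$ from Theorem C, with $K=k(q)$. Let $\theta$ be the
$K$-automorphism of the commutative ring $C=K[u^{\pm1},v]$ given by
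\[\theta(u)=qp_{12}^{-1}u,\qquad\theta(v)=p_{12}^{-1}(v-p_{11}).\]
Put $\widetilde R=C\otimes_KR$, with product
$(f\otimes r)(g\otimes s)=f\theta^n(g)\otimes rs$ for $r\in R_n$. Its
component of degree zero, $\widetilde T=T[u^{\pm1},v]$, is a
Noetherian domain of finite global dimension. Since $\widetilde R$ is
free on both sides over $R$, Proposition \ref{proofA} shows that it is
Noetherian on neither side.

Set $\tilde y_2=uy_2+vy_1$. Then
\[\tilde y_2y_1=qu\,y_1y_2+vy_1^2=p_{12}y_1\tilde y_2+p_{11}y_1^2.\]
In each degree, and on each side, the monomials of (\ref{start})(ii)
in $y_1,\tilde y_2$ are related to those in $y_1,y_2$ by a triangular
matrix over $C$ with units on the diagonal. So they are bases of
$\widetilde R$ over $\widetilde T$, and $y_1,\tilde y_2$ exhibit
$\widetilde R$ as the required trimmed extension. \qed

\section{Actions of a tensor category}\label{actions}

\subsection{Two fibre functors}\label{category}
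Unadorned tensor products are over $K$. Let $H$ be the Hopf algebra
$U(\mathfrak{sl}_2)$ if $q=1$, and $U_q(\mathfrak{sl}_2)$ otherwise.
Let $\cC$ be the category of finite dimensional $H$-modules, of type 1
in the second case. We recall some standard facts; see \cite{J}. The
category $\cC$ is semisimple. Its simple objects $W_n$, $n\geq0$, are
absolutely simple and self-dual, with $\dim W_n=n+1$. Writing
$\one=W_0$ and $V=W_1$, we have
$V\otimes W_n\cong W_{n+1}\oplus W_{n-1}$ for $n\geq1$. For a suitable
basis $y_1,y_2$ of $V$, the vector $y_2\otimes y_1-qy_1\otimes y_2$ is
invariant.

Since no quantum integer vanishes in $K$, $\cC$ is the additive
idempotent completion of the Temperley--Lieb category with loop value
$-(q+q^{-1})$. Consequently, an invertible $m\times m$ matrix $G$ with
\[\sum_{i,j}G_{ij}(G^{-1})_{ij}=-(q+q^{-1})\]
determines a $K$-linear monoidal functor from $\cC$ to vector spaces
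taking $V$ to $K^m$; see \cite[Chapter XII]{Tu}, \cite{Bi} and
\cite{EO}. The matrix
\[G=\begin{pmatrix}1&0&0\\0&1&1\\0&0&(3+q+q^{-1})^{-1}\end{pmatrix}\]
has this property. We denote the resulting functor by $W\mapsto W'$,
and identify $(U\otimes W)'$ with $U'\otimes W'$. The decomposition of
$V\otimes W_n$ gives $\dim W_n'=m_n$.

\subsection{$\cC$-algebras}\label{calg}
Modules are right modules unless we say otherwise. A matrix over a
$K$-algebra $B$ is an element $c\in\Hom(X,Y)\otimes B$, where $X$ and
$Y$ are finite dimensional vector spaces. We view it as a module map
$X\otimes B\to Y\otimes B$, with cokernel $\coker c$. It also acts on
rows, and so has a \emph{left cokernel}.

We call $B$ a \emph{$\cC$-algebra} if it is equipped with algebra
homomorphisms $\sigma_W:B\to\End(W)\otimes B$, for $W\in\cC$, such
that
\begin{enumerate}[(i)]
\item $\sigma_{\one}=\mathrm{id}$ and
$\sigma_{U\otimes W}=(\mathrm{id}\otimes\sigma_W)\sigma_U$;
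\item $f\sigma_U(b)=\sigma_W(b)f$ for all $b\in B$ and all morphisms
$f:U\to W$ in $\cC$.
\end{enumerate}
Here $\End(W)$ means $\End_K(W)$. We apply $\sigma_W$ to matrices
entry by entry. A free product of $\cC$-algebras is a $\cC$-algebra.
So is a universal localisation of a $\cC$-algebra, provided that the
matrices $\sigma_W(c)$ are invertible over it whenever $c$ is one of
the inverted matrices: (i) persists by uniqueness of the extension,
and the relations (ii) pass from a matrix to its inverse.

Since $\cC$ is semisimple, any family $t_n\in\End(W_n)\otimes B$,
$n\geq0$, extends uniquely to a family $t_U\in\End(U)\otimes B$,
$U\in\cC$, which commutes with all morphisms. We call this the
\emph{natural extension}, and use it also for families of block
matrices. The \emph{free $\cC$-algebra} on a set of symbols
$t^\lambda$ is the free algebra on the entries of generic matrices
$t^\lambda_n$ of size $n+1$, $n\geq0$, with
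\[\sigma_W(t^\lambda_U)=t^\lambda_{U\otimes W}.\]

\subsection{Bimodules}\label{bimod}
Let $B$ be a $\cC$-algebra. Let $E_W$ be the free right module
$W\otimes B$, with $B$ acting on the left through $\sigma_W$. By
(\ref{calg})(i) and (ii), $W\mapsto E_W$ is a monoidal functor to
$B$-bimodules: the isomorphism $E_U\otimes_BE_W\to E_{U\otimes W}$
sends $(u\otimes b)\otimes\xi$ to $u\otimes\sigma_W(b)\xi$. For any
matrix $c$ over $B$,
\begin{equation}\label{twistcoker}
(\coker c)\otimes_BE_W\cong\coker\sigma_W(c).
\end{equation}
Monoidal functors preserve duals, so $E_W$ is self-dual, and there are
natural isomorphisms
\begin{equation}\label{adjoint}
\Hom_B(M\otimes_BE_W,N)\cong\Hom_B(M,N\otimes_BE_W).
\end{equation}
Self-duality also identifies $E_W$ with the bimodule of rows
$W^*\otimes B$, on which $B$ acts on the right through $\sigma_W$.
Hence (\ref{twistcoker}) and (\ref{adjoint}) hold equally for left
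cokernels, left modules and the functor $E_W\otimes_B-$.

\begin{lem}
Every $\cC$-algebra $B$ has a trimmed double Ore extension $R$ with
$y_2y_1=qy_1y_2$ and $R_n\cong E_{W_n}$ for all $n$.
\end{lem}
\begin{proof}
The quantum plane $Q=K\langle y_1,y_2\rangle/(y_2y_1-qy_1y_2)$ is a
graded $H$-module algebra with $Q_n\cong W_n$. So
$R=\bigoplus_nE_{Q_n}=Q\otimes B$ is a graded ring with subrings $Q$
and $B$. It remains to see that a basis of $Q$ is also a basis of
${}_BR$. For this we show that the maps
\[\tau_W:B\otimes W\to W\otimes B,\qquad
b\otimes w\mapsto\sigma_W(b)w,\]
are bijective. They are natural in $W$, and
$\tau_{U\otimes W}=(1\otimes\tau_W)(\tau_U\otimes1)$, so we may assume
that $W=V$. Then $\tau_V$ is the $2\times2$ matrix of operators
$\sigma_{ij}:B\to B$ defined by $\sigma_V(b)=(\sigma_{ij}(b))$. Apply
(\ref{calg})(ii) to nonzero morphisms $\one\to V\otimes V\to\one$.
These are given by invertible matrices $(\iota_{ij})$ and $(e_{ij})$,
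and we obtain
\[\sum_l\sigma_{kl}\Big(\sum_j\iota_{jl}\sigma_{ij}\Big)=\iota_{ik},
\qquad
\sum_i\Big(\sum_ke_{ik}\sigma_{kl}\Big)\sigma_{ij}=e_{jl}.\]
Thus $\tau_V$ has both a right inverse and a left inverse.
\end{proof}

\section{Localisations of free algebras}\label{free}

\subsection{Torsion modules}\label{facts}
Let $F$ be a free $K$-algebra. An $r\times r$ matrix over $F$ is
\emph{full} if it does not factor through $F^{r-1}$. Two matrices over
a ring are \emph{stably associated} if, after identity blocks are
added, they differ by invertible factors on the two sides. They then
have isomorphic cokernels and isomorphic left cokernels. We use the
following known results.
\begin{enumerate}[(i)]
\item Submodules of free $F$-modules are free, of unique rank
\cite[Chapter 2]{C2}. So finitely generated submodules of finitely
presented modules are finitely presented, and
$\chi(F^r/N)=r-\operatorname{rank}N$ defines an additive function on
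finitely presented modules.
\item The universal localisation of $F$ at all full matrices is a
division ring $D$, the \emph{free field} of $F$ \cite[Chapter 7]{C2}.
A square matrix whose image under some homomorphism to a division ring
is invertible is, of course, full.
\item A \emph{torsion module} is the cokernel of a full matrix.
Equivalently, it is a finitely presented module $N$ with $\chi(N)=0$
whose finitely generated submodules all have $\chi\geq0$. The torsion
modules form a full subcategory $\cT$ of $\operatorname{Mod}F$ which
is closed under kernels, cokernels and extensions, and in which every
object has finite length. Passing from the cokernel of a full matrix
to its left cokernel gives a duality between right and left torsion
modules \cite[\S3.2]{C2}.
\item Every matrix over $F$ is stably associated to a \emph{linear}
matrix, one with entries of degree at most one. A linear $r\times r$
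matrix fails to be full if and only if there are subspaces
$P,Q\subseteq K^r$ with $\dim Q<\dim P$ such that its constant term,
and the coefficient matrix of each variable, map $P$ into $Q$
\cite[\S6.3]{C1}.
\item Let $B$ be the universal localisation of $F$ at a set $\Sigma$
of square matrices. Every matrix over $B$ has the form $uC^{-1}v$,
where $u,C,v$ are over $F$ and $C$ is block triangular with diagonal
blocks in $\Sigma\cup\{1\}$. Hence it is stably associated over $B$ to
a matrix over $F$ \cite[Chapter 4]{Sch}.
\item Such a ring $B$ is hereditary \cite[Theorem 5.3]{BD}.
\end{enumerate}
When applied to torsion modules, the terms \emph{simple},
\emph{length} and \emph{composition factor} will refer to the abelian
category $\cT$. Note that a nonzero torsion module has no nonzero map
to $D$, and hence none to a free module.

\subsection{Injective hulls}\label{hulls}
The directed unions of torsion modules form a locally finite
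Grothendieck category, the Ind-completion of $\cT$. Let $I(S)$ be the
injective hull there of a simple torsion module $S$. For $N\in\cT$,
\begin{equation}\label{detect}
\begin{gathered}
\Hom_F(N,I(S))\neq0\iff S\text{ is a composition factor of }N,\\
\Ext^1_F(N,I(S))=0.
\end{gathered}
\end{equation}
To see the second statement, observe that an extension of $N$ by
$I(S)$ is pushed out from an extension $N_2$ of $N$ by a torsion
submodule $N_1$ of $I(S)$. The inclusion $N_1\to I(S)$ extends to the
torsion module $N_2$, so the pushout splits.

\subsection{Localisation at a Serre subcategory}\label{serre}
Given a Serre subcategory $\cS$ of $\cT$, write $F_{\cS}$ for the
universal localisation of $F$ at the full matrices with cokernel in
$\cS$. An $F$-module $Y$ is an $F_{\cS}$-module exactly when
$\Hom_F(N,Y)=\Ext^1_F(N,Y)=0$ for all $N\in\cS$, and it is enough to
test the simple objects of $\cS$. In particular $I(S)$ is an
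$F_{\cS}$-module if $S\notin\cS$. The next lemma belongs to the theory
of \cite{Sch}; we include a proof.

\begin{lem}
\begin{enumerate}[(i)]
\item The natural map $F_{\cS}\to D$ is injective.
\item If $N\in\cT$, then every finite subset of $N\otimes_FF_{\cS}$
lies in a torsion $F$-submodule.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be any $F$-module. By (\ref{facts})(v), a finite subset of
$N\otimes_FF_{\cS}$ lies in the $F$-submodule generated by the entries
of a row $wC^{-1}$, where $w$ has entries in $N$ and $C$ is full with
$\coker C\in\cS$. Adjoin to $N$ a row $e$ of new generators, subject
to $eC=w$. This gives a module $M\supseteq N$ with $M/N\in\cS$. The
natural map $N\to N\otimes_FF_{\cS}$ extends to
$f:M\to N\otimes_FF_{\cS}$, and $f(M)$ contains the given subset. Note
that $f$ kills every submodule belonging to $\cS$.

(i) Take $N=F$, and let $a=f(m)$ be nonzero. A torsion submodule of
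$M$ meets $F$ trivially, so embeds in $M/F$ and belongs to $\cS$.
Factoring out a maximal one, we may assume that $M$ has no nonzero
torsion submodule. Since $M$ is an extension of a torsion module by
$F$, its finitely generated submodules have $\chi\geq0$. The nonzero
ones therefore have $\chi\geq1$. But $\chi(M)=1$ and $\chi(mF)\leq1$,
so $M/mF$ is torsion. The nonzero map $M\to F_{\cS}\to D$ cannot
factor through $M/mF$, so $a$ has nonzero image in $D$.

(ii) Now $M$ is torsion. Let $M_0$ be its largest subobject in $\cS$.
Then $M/M_0$ embeds in a finite direct sum $Y$ of modules $I(S)$ with
$S\notin\cS$. The composite $N\to M\to Y$ extends to
$g:N\otimes_FF_{\cS}\to Y$. Since $\Hom_F(M/N,Y)=0$, the map $gf$
coincides with $M\to Y$. Hence $\ker f=M_0$, and $f(M)$ is torsion.
\end{proof}

\subsection{Linear relations}\label{linear}
Divide the free generators of $F$ into two sets. Let $F_0$ be the
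subalgebra generated by the first and $\mathcal X$ the linear span of
the second, and grade $F$ by degree in $\mathcal X$. For an
$F_0$-module $M$ and a subspace $\rho\subseteq M\otimes\mathcal X$,
put
\[N(M,\rho)=(M\otimes_{F_0}F)/\rho F
=M\oplus\big((M\otimes\mathcal X)/\rho\big)\otimes F.\]
The second summand, the part of positive degree, is a free $F$-module.
If $P$ is an $F_0$-submodule of $M$, write
$\rho_P=\rho\cap(P\otimes\mathcal X)$. The displayed decomposition
shows that
\[PF\cong N(P,\rho_P),\qquad N(M,\rho)/PF\cong N(M/P,\rho/\rho_P).\]

\begin{lem}
Let $L$ be a submodule of $N(M,\rho)$ and let $P=L\cap M$. Then $L/PF$
is a free $F$-module. In particular, $L=PF$ if $L$ is torsion.
\end{lem}
\begin{proof}
Factoring out $PF$, we may assume that $P=0$. The components of
highest degree of the elements of $L$ then span a graded submodule
$\bar L$ of the part of positive degree. So $\bar L$ is projective,
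graded and bounded below. It is therefore induced from a graded
projective $F_0$-module, and so has a homogeneous basis. Any lift of
this basis to $L$ is a basis of $L$.
\end{proof}

\section{A universal $\cC$-algebra}\label{seed}

\subsection{Links}\label{links}
Let $c\in\End(X)\otimes B$ and $d\in\End(Y)\otimes B$. A \emph{link}
from $c$ to $d$ is an invertible matrix
$\Xi\in\Hom(X\oplus Y,Y\oplus X)\otimes B$ of the form
\[\Xi=\begin{pmatrix}\alpha&d\\\gamma&\delta\end{pmatrix},
\qquad\text{with}\qquad
\Xi^{-1}=\begin{pmatrix}\bar\alpha&c\\\bar\gamma&\bar\delta
\end{pmatrix}.\]
Multiplying out shows that $\alpha$ induces an isomorphism
$[\Xi]:\coker c\to\coker d$, with inverse induced by $\bar\alpha$.
Also
\[\Xi\begin{pmatrix}c&0\\\bar\delta&1\end{pmatrix}
=\begin{pmatrix}0&d\\1&\delta\end{pmatrix},\]
so $c$ and $d$ are stably associated. In particular, if one is
injective, or invertible, then so is the other. We write
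$L(h)=\left(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\right)$.

\begin{lem}
Suppose that $c$ and $d$ are injective.
\begin{enumerate}[(i)]
\item Every isomorphism $\coker c\to\coker d$ is induced by a link.
\item Given a link $\Xi$ from $c$ to $d$, the map
$(g,h)\mapsto L(g)\Xi L(h)$ is a bijection from pairs of matrices of
the appropriate sizes to the links from $c$ to $d$ which induce
$[\Xi]$.
\item If $c$ and $d$ are invertible, there is exactly one link from
$c$ to $d$ with prescribed blocks $\alpha$ and $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Lift the isomorphism to a matrix $\alpha$. There is a unique
$\bar\delta$ with $\alpha c+d\bar\delta=0$, and the sequence
\[0\longrightarrow X\otimes B
\xrightarrow{\binom{c}{\bar\delta}}(X\oplus Y)\otimes B
\xrightarrow{(\alpha\ d)}Y\otimes B\longrightarrow0\]
is exact, hence split. The links with first row $(\alpha\ d)$
correspond to the left inverses $(\gamma\ \delta)$ of the first map.

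(ii) Each $L(g)\Xi L(h)$ is a link from $c$ to $d$, with first row
$(\alpha+dh\ \ d)$. If $\Xi_1$ is a link inducing $[\Xi]$, then there
is a unique $h$ for which $\Xi_2=\Xi L(h)$ has the same first row as
$\Xi_1$. The first row determines $\bar\delta$, so $\Xi_1^{-1}$ and
$\Xi_2^{-1}$ have the same second column. Hence $\Xi_1\Xi_2^{-1}=L(g)$
for a unique $g$.

(iii) Any $\alpha$ will now serve in the proof of (i), and
$\gamma c+\delta\bar\delta=1$ has a unique solution $\gamma$.
\end{proof}

\subsection{Systems}\label{systems}
A \emph{system} over $B$ consists of matrices
$x_n\in\End(W_n)\otimes B$ for $n\geq0$, with natural extension $x_U$,
together with links
\[\Xi_{n,m}\quad\text{from}\quad x_{W_n\otimes W_m}\quad\text{to}
\quad1_{W_n'}\otimes x_m\qquad(n\geq1,\ m\geq0).\]
We write $x=x_0\in B$, and call the system \emph{regular} if $x$ is
injective. The links $\Xi_{n,0}$ show that every $x_U$ is then
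injective.

Put $S_U=\coker x_U$. The natural extension $\Xi_{n,U}$ of the family
$(\Xi_{n,m})_m$ is a link from $x_{W_n\otimes U}$ to $1\otimes x_U$.
There are unique isomorphisms
\[\varphi_{W,U}:S_{W\otimes U}\longrightarrow W'\otimes S_U,\]
natural in $W$ and $U$, with $\varphi_{\one,U}=\mathrm{id}$ and
$\varphi_{W_n,U}=[\Xi_{n,U}]$ for $n\geq1$. The system is
\emph{coherent} if
\begin{equation}\label{coh}
(1_{W'}\otimes\varphi_{U,\one})\,\varphi_{W,U}
=\varphi_{W\otimes U,\one}
\end{equation}
for all $W$ and $U$. This holds automatically when $W$ or $U$ is
$\one$. By naturality, it need only be checked for $W=W_n$ and $U=W_m$
with $n,m\geq1$.

For $Z\in\cC$, the \emph{twist by $Z$} of a system is the system over
$\End(Z)\otimes B$ formed by the matrices $x_{W_n\otimes Z}$ and
$\Xi_{n,W_m\otimes Z}$.

\begin{lem}
A twist of a regular coherent system is regular and coherent.
\end{lem}
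\begin{proof}
It is regular because $x_Z$ is injective. Under the Morita equivalence
between $\End(Z)\otimes B$ and $B$, condition (\ref{coh}) for the
twist becomes
\[(1_{W'}\otimes\varphi_{U,Z})\,\varphi_{W,U\otimes Z}
=\varphi_{W\otimes U,Z}.\]
Compose each side with the isomorphism
$1_{W'\otimes U'}\otimes\varphi_{Z,\one}$. By (\ref{coh}), used twice
on the left and once on the right, both composites equal
$\varphi_{W\otimes U\otimes Z,\one}$.
\end{proof}

\subsection{Generic links}\label{generic}
For $n\geq1$ consider the matrix
\[\Xi_n=\begin{pmatrix}\alpha_n&1_{W_n'}\otimes x\\
\gamma_n&\delta_n\end{pmatrix},\]
from $W_n\oplus W_n'$ to $W_n'\oplus W_n$. Here $x$ and the entries of
all the $\alpha_n,\gamma_n,\delta_n$ are distinct free generators of a
free algebra $F$, which may have other generators as well.

\begin{lem}
The module $F/xF$ and the modules $\coker\Xi_n$ are simple torsion
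modules, and $F/xF\not\cong\coker\Xi_n$. The universal localisation of
$F$ at $\{\Xi_n:n\geq1\}$ embeds in the free field of $F$.
\end{lem}
\begin{proof}
Use (\ref{linear}) with $F_0=K$. Then $\coker\Xi_n=N(M,\rho)$, where
$M=W_n'\oplus W_n$ and $\rho\cong W_n\oplus W_n'$ is the span of the
columns of $\Xi_n$. Consider the element of $\rho$ corresponding to
$(u,v)$. Its coefficient vectors span $M$ if $u\neq0$, and they span
$Kv\oplus W_n$ if $u=0$ and $v\neq0$. Hence, for every subspace
$P\neq0,M$ of $M$,
\[\chi(PF)=\dim P-\dim\rho_P>0.\]
By Lemma \ref{linear}, every finitely generated submodule other than
$0$ and $\coker\Xi_n$ has $\chi>0$. Since $\chi(\coker\Xi_n)=0$, this
module is torsion and simple. The same argument, with $M=K$, applies
to $F/xF$. The two are distinguished by tensoring with the module $K$
on which all the generators act as zero.

The localisation in question is thus $F_{\cS_0}$, where $\cS_0$ is the
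Serre subcategory whose simple objects are the $\coker\Xi_n$. Now
apply Lemma \ref{serre}(i).
\end{proof}

\subsection{The universal system}\label{universal}
Let $A_0$ be the universal localisation at the $\Xi_n$ of the free
algebra on $x$ and the entries of the $\alpha_n,\gamma_n,\delta_n$. It
is a domain by Lemma \ref{generic}. Put $x_0=x$, and for $n\geq1$ let
$x_n$ be the upper right block of $\Xi_n^{-1}$. Then $\Xi_{n,0}=\Xi_n$
is a link from $x_n$ to $1\otimes x$, and these links determine
isomorphisms $\varphi_{W,\one}$ over $A_0$. For $n,m\geq1$, use Lemma
\ref{links}(i) to choose a link $\Xi^\circ_{n,m}$ over $A_0$, from
$x_{W_n\otimes W_m}$ to $1\otimes x_m$, with
\[[\Xi^\circ_{n,m}]=(1\otimes\varphi_{W_m,\one})^{-1}
\varphi_{W_n\otimes W_m,\one}.\]
Let $A_1$ be the free product of $A_0$ with the free algebra on the
entries of generic matrices $g_{n,m}$ and $h_{n,m}$, and put
\[\Xi_{n,m}=L(g_{n,m})\,\Xi^\circ_{n,m}\,L(h_{n,m})\qquad(n,m\geq1).\]
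By Lemma \ref{generic} again, $A_1$ is a domain. So we have defined a
regular coherent system over $A_1$, which we call \emph{universal}.

\begin{lem}
Every regular coherent system over a $K$-algebra $B$ is the image of
the universal system under a unique homomorphism $A_1\to B$.
\end{lem}
\begin{proof}
The element $x$ and the links $\Xi_{n,0}$ of the given system
determine a homomorphism $A_0\to B$, which sends each $x_n$ to the
given $x_n$. Cokernels commute with extension of scalars. So, by
coherence, the image of $\Xi^\circ_{n,m}$ induces the same isomorphism
as the given link $\Xi_{n,m}$. By Lemma \ref{links}(ii) there is
exactly one suitable choice for the images of $g_{n,m}$ and $h_{n,m}$.
\end{proof}

\begin{prop}
$A_1$ is a $\cC$-algebra, with
\[\sigma_Z(x_U)=x_{U\otimes Z}\qquad\text{and}\qquad
\sigma_Z(\Xi_{n,U})=\Xi_{n,U\otimes Z}.\]
In particular, $\sigma_{W_n}(x)$ is stably associated to the scalar
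matrix $xI_{m_n}$.
\end{prop}
\begin{proof}
By the lemma and Lemma \ref{systems}, there is a unique homomorphism
$\sigma_Z$ taking the universal system to its twist by $Z$. This gives
the displayed formulas. Both $(\mathrm{id}\otimes\sigma_W)\sigma_U$
and $\sigma_{U\otimes W}$ take the universal system to its twist by
$U\otimes W$, so they are equal. Likewise
$\sigma_{\one}=\mathrm{id}$ and
$\sigma_{U\oplus W}=\sigma_U\oplus\sigma_W$.

Conjugation by an automorphism of $Z$ in $\cC$ fixes the twist by $Z$,
and hence fixes $\sigma_Z$. As $K$ is infinite, these automorphisms
span $\End_{\cC}(Z)$, which therefore commutes with $\sigma_Z(A_1)$.
Taking $Z=U\oplus W$ gives (\ref{calg})(ii). Finally,
$\sigma_{W_n}(x)=x_n$ is linked to $1_{W_n'}\otimes x$.
\end{proof}

\subsection{Notation}\label{notation}
Let $A$ be the free product of $A_1$ with the free $\cC$-algebra on
symbols $z^1,z^2,\ldots$. From now on, $F$ is the free algebra on $x$
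and the entries of all the matrices
\[\alpha_n,\ \gamma_n,\ \delta_n,\ g_{n,m},\ h_{n,m},\ z^i_n,\]
and $D$ is its free field. Thus $A=F_{\cS_0}\subseteq D$. We put
$S=F/xF$ and $I=I(S)$. By Lemma \ref{generic}, $S\notin\cS_0$, so $I$
is an $A$-module.

\section{Full matrices}\label{full}

\subsection{Density filtrations}\label{density}
The argument of this subsection is taken from \cite[\S1]{Bar}. Let $X$
and $W$ be finite dimensional spaces, let $P\subseteq X\otimes W$ be a
subspace, and let $t>0$ be real. The function
\[C\longmapsto\dim\big(P\cap(C\otimes W)\big)-t\dim C\]
on subspaces $C$ of $X$ is supermodular. So there is a largest
subspace $P_t$ at which it attains its maximum. That maximum is a
continuous piecewise linear function of $t$, with slope $-\dim P_t$
outside a finite set. It tends to $\dim P$ as $t\to0$, and it vanishes
for large $t$. Hence
\begin{equation}\label{coarea}
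\int_0^\infty\dim P_t\,dt=\dim P.
\end{equation}

\begin{lem}
Let $P,Q\subseteq X\otimes W$, and let $\theta\in\End(X\otimes W)$ map
$P$ into $Q$. Suppose that $a\in\End(X)$ and $g\in GL(W)$ are such
that $\theta-a\otimes g$ maps $P_t\otimes W$ into $Q_t\otimes W$. Then
$aP_t\subseteq Q_t$.
\end{lem}
\begin{proof}
Put $C_1=P_t\cap a^{-1}Q_t$ and $C_2=Q_t+aP_t$. Then $\theta$ induces
the bijection $a\otimes g:(P_t/C_1)\otimes W\to(C_2/Q_t)\otimes W$,
and hence an injection
\[\frac{P\cap(P_t\otimes W)}{P\cap(C_1\otimes W)}\longrightarrow
\frac{Q\cap(C_2\otimes W)}{Q\cap(Q_t\otimes W)}.\]
By the definition of $P_t$, the left side has dimension at least
$t\dim(P_t/C_1)=t\dim(C_2/Q_t)$. So $C_2$ also maximises the function
defining $Q_t$, and $C_2=Q_t$.
\end{proof}

\subsection{Free $\cC$-algebras}\label{freefull}

\begin{lem}
Let $\Phi$ be a free $\cC$-algebra and let $W\in\cC$. If $c$ is a full
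matrix over $\Phi$, then so is $\sigma_W(c)$. Hence the free field of
$\Phi$ is a $\cC$-algebra.
\end{lem}
\begin{proof}
By (\ref{facts})(iv) we may assume that $c$ is linear, say
$c=c_0+\sum_\lambda c_\lambda\in\End(X)\otimes\Phi$, where $c_0$ is
constant and $c_\lambda$ is a linear form in the entries of the
matrices $t^\lambda_n$. For $u\in H$, let $c_\lambda(u)\in\End(X)$ be
the result of replacing each $t^\lambda_n$ by the action of $u$ on
$W_n$. By the Jacobson density theorem, the $c_\lambda(u)$ span the
same space as the coefficient matrices of $c_\lambda$.

The matrix $\sigma_W(c)$ is also linear. Its constant term is
$c_0\otimes1$, and the same substitution shows that the span of its
coefficient matrices contains
\[\theta_\lambda(u)=\sum c_\lambda(u_{(1)})\otimes u_{(2)}
\in\End(X\otimes W).\]
Suppose that $c_0\otimes1$ and all the $\theta_\lambda(u)$ map a
subspace $P$ into a subspace $Q$. By (\ref{facts})(iv), it suffices to
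prove that $\dim P\leq\dim Q$.

Fix $t>0$. Lemma \ref{density} gives $c_0P_t\subseteq Q_t$. Filter $H$
by giving degree one to the elements of $\mathfrak{sl}_2$ if $q=1$.
Otherwise give degree one to the two skew primitive generators, and
degree zero to the grouplike ones. A monomial $u$ of degree $d$ in the
generators satisfies
\[\Delta(u)\in u\otimes g+H_{<d}\otimes H\]
for some grouplike element $g$, and $g$ acts invertibly on $W$. By
induction on $d$ and Lemma \ref{density},
$c_\lambda(u)P_t\subseteq Q_t$ for all $u$ and $\lambda$. Since $c$ is
full, (\ref{facts})(iv) yields $\dim P_t\leq\dim Q_t$. Now integrate,
using (\ref{coarea}).
\end{proof}

\subsection{The algebra $A$}\label{Afull}

\begin{prop}
Let $c$ be a square matrix over $A$ which is invertible over $D$. Then
$\sigma_W(c)$ is invertible over $D$ for all $W\in\cC$.
\end{prop}
\begin{proof}
Let $\Phi$ be the free $\cC$-algebra on the symbols $z^i$, one symbol
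for $x$, and one symbol for each entry of each $\alpha_n$ and
$\delta_n$. As an algebra, $\Phi$ is free on the entries of the
$z^i_n$ and of generic matrices $\hat x_n$, $\hat\alpha_{n,m}$,
$\hat\delta_{n,m}$. These have the sizes of $x_n$ and of the two
diagonal blocks of $\Xi_{n,m}$. Let $\hat D$ be the free field of
$\Phi$, and let $\Lambda$ be the universal localisation of $\Phi$ at
the full matrices $\hat x_n$.

By Lemma \ref{links}(iii) there is a unique system over $\Lambda$ with
the matrices $\hat x_n$, whose links have diagonal blocks
$\hat\alpha_{n,m}$ and $\hat\delta_{n,m}$. It is regular, and it is
coherent because every $S_U$ is zero. So Lemma \ref{universal} gives a
homomorphism $A\to\Lambda$ fixing the $z^i_n$.

Let $j:A\to\Lambda\to\hat D$ be the composite. The maps $\sigma_Wj$
and $(\mathrm{id}\otimes j)\sigma_W$ agree on the $z^i_n$, on the
$x_n$, and on the diagonal blocks of the $\Xi_{n,m}$. By Lemma
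\ref{links}(iii) they agree on the whole universal system, so by Lemma
\ref{universal} they are equal.

The $x_n$ are invertible over $D$, because $x$ is. So there is a
homomorphism $\Lambda\to D$ sending the generic matrices to their
counterparts over $A$. By the same two lemmas, the composite
$A\to\Lambda\to D$ is the inclusion.

Now the image of $c$ over $\Lambda$ is stably associated to a matrix
over $\Phi$, by (\ref{facts})(v). This matrix becomes invertible over
$D$, so it is full. Hence $j(c)$ is invertible over $\hat D$, and by
Lemma \ref{freefull} so is $\sigma_W(j(c))=j(\sigma_W(c))$. In turn,
$\sigma_W(c)$ is stably associated over $A$ to a matrix over $F$. That
matrix becomes invertible over $\hat D$, so it is full, and therefore
$\sigma_W(c)$ is invertible over $D$.
\end{proof}

\section{The Ore condition}\label{ore}

\subsection{Matrices prime to $x$}\label{prime}
Say that a square matrix $c$ over $A$ is \emph{prime to $x$} if it is
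invertible over $D$ and $\Hom_A(\coker c,I)=0$. Let $c_1$ be any
matrix over $F$ which is stably associated to $c$ over $A$. By
(\ref{detect}), $c$ is prime to $x$ if and only if $c_1$ is full and
$S$ is not a composition factor of the $F$-module $\coker c_1$. By the
duality in (\ref{facts})(iii), this condition is left-right symmetric.

\begin{lem}
Let $X$ be an $s\times r$ matrix, $r\geq1$, whose entries are distinct
free generators of $F$ taken from the matrices $z^i_n$. Let $F_0$ be
generated by the remaining free generators. Let $b$ be an $r\times s$
matrix over the subalgebra of $A$ generated by $F_0$ and the entries
of the $\Xi_n^{-1}$. If $b$ has rank $r$ over $D$ and
$\Hom_A(\coker b,I)=0$, then $bX$ is prime to $x$.
\end{lem}
\begin{proof}
Write $b=uC^{-1}v$ as in (\ref{facts})(v), with $u,C,v$ over $F_0$.
Let $M$ be the $F_0$-module generated by the entries of two rows $e$
and $f$, subject to $fC=eu$. There is an exact sequence
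\begin{equation}\label{ext}
0\longrightarrow F^r\longrightarrow M\otimes_{F_0}F
\longrightarrow\coker C\longrightarrow0,\qquad\coker C\in\cS_0.
\end{equation}
Moreover $M\otimes_{F_0}A=A^r$, and the entries $b_1,\ldots,b_s\in M$
of the row $fv$ map to the columns of $b$. In the notation of
(\ref{linear}), let $N=N(M,\rho)$, where $\rho$ is spanned by the $r$
elements $\sum_jb_j\otimes X_{jl}$. Then $N$ is the cokernel of the
square matrix
\[c_1=\begin{pmatrix}-u&0\\C&vX\end{pmatrix},\]
which is stably associated to $bX$ over $A$. Specialise $X$ to a
matrix of zeros and ones which selects $r$ columns of $b$ independent
over $D$. This gives a homomorphism $F\to F_0\subseteq D$ under which
$c_1$ becomes invertible. So $c_1$ is full and $N$ is torsion.

Take a composition series $0=N_0\subset\cdots\subset N_d=N$. By Lemma
\ref{linear}, $N_i=P_iF$ with $P_i=N_i\cap M$. Since the $X_{jl}$ are
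distinct variables, $\rho_{P_i}=\rho$ if $P_i$ contains all the $b_j$,
and $\rho_{P_i}=0$ otherwise. Let $i$ be the least index for which the
first case holds; $i\geq1$ because $b\neq0$. We rule out $S$ as a
composition factor of $N_{i-1}$, of $N_i/N_{i-1}$ and of $N/N_i$.

The torsion module $N_{i-1}\cong P_{i-1}\otimes_{F_0}F$ embeds in
$M\otimes_{F_0}F$. By (\ref{ext}) it embeds in $\coker C$, so it lies
in $\cS_0$.

Next, $N_i/N_{i-1}\cong N(P_i/P_{i-1},\rho)$ with $\rho\neq0$. Regard
$F_0$ as the quotient of $F$ by the entries of $X$, and tensor it with
the exact sequence
\[0\to\rho\otimes F\to(P_i/P_{i-1})\otimes_{F_0}F\to N_i/N_{i-1}\to0.\]
The first map becomes zero, so $\Tor_1^F(N_i/N_{i-1},F_0)\neq0$. On
the other hand $\Tor_1^F(S,F_0)=0$, since $x$ is a nonzero element of
$F_0$.

Finally, every $b_j$ vanishes in $N/N_i$. Hence $\Hom_F(N/N_i,I)$
embeds in $\Hom_A(\coker b,I)=0$, and (\ref{detect}) applies.
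\end{proof}

\subsection{The ring $T$}\label{ringT}
Define
\[\cS=\{N\in\cT:\Hom_F(N,I\otimes_AE_W)=0\text{ for all }W\in\cC\}.\]
Let $c$ be a full matrix over $F$. By (\ref{adjoint}), the action of
$c$ on rows with entries in $I\otimes_AE_W$ is isomorphic to the
action of $\sigma_W(c)$ on rows with entries in $I$. By Proposition
\ref{Afull}, $\sigma_W(c)$ is stably associated over $A$ to a full
matrix. So this action is surjective by (\ref{detect}), and
\begin{equation}\label{inS}
\coker c\in\cS\iff\sigma_W(c)\text{ is prime to $x$ for all }W.
\end{equation}
Surjectivity means that $\Hom_F(-,I\otimes_AE_W)$ is exact on $\cT$,
so $\cS$ is a Serre subcategory. It contains $\cS_0$, because
$I\otimes_AE_W$ is an $A$-module. Put
\[T=F_{\cS}.\]
By Lemma \ref{serre}(i), $A\subseteq T\subseteq D$.

\begin{lem}
The $\cC$-algebra structure of $A$ extends to $T$, and $x$ is not a
unit of $T$.
\end{lem}
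\begin{proof}
Let $c$ be full with $\coker c\in\cS$. Then $\sigma_W(c)$ is stably
associated over $A$ to a full matrix $c_1$. For every $U$, the matrix
$\sigma_U(c_1)$ is stably associated to $\sigma_{W\otimes U}(c)$, so
it is prime to $x$. By (\ref{inS}), $c_1$ is invertible over $T$, and
hence so is $\sigma_W(c)$. The first claim now follows from
(\ref{calg}).

Taking $W=\one$ shows that $S\notin\cS$. So $I$ is a $T$-module, and
$x$ annihilates the nonzero element $1+xF$ of $S\subseteq I$.
\end{proof}

\subsection{}\label{orecond}
The generators $z^i$ were included for the sake of the next result.

\begin{prop}
$T$ is a right and left Ore domain.
\end{prop}
\begin{proof}
We first prove the following claim.
\begin{quote}
If $M_1$ is a finitely presented $F$-module with $M_1\otimes_FD=0$ and
$\Hom_F(M_1,N)=0$ for all $N\in\cT$, then $M_1\otimes_FT=0$.
\end{quote}
Write $M_1=\coker b$, where $b$ is an $r\times s$ matrix over $F$ with
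$r\geq1$. It has a full $r\times r$ submatrix. So, by Proposition
\ref{Afull}, $\sigma_W(b)$ has rank $r\dim W$ over $D$.

The module $I=I\otimes_FA$ is a direct limit of modules $N\otimes_FA$
with $N\in\cT$. By (\ref{twistcoker}), Proposition \ref{Afull} and
(\ref{facts})(v), the same is true of $I\otimes_AE_W$. By Lemma
\ref{serre}(ii), $M_1$ has no nonzero map to any such $N\otimes_FA$.
Since $M_1$ is finitely presented, (\ref{adjoint}) now gives
\[\Hom_A(\coker\sigma_W(b),I)\cong\Hom_F(M_1,I\otimes_AE_W)=0.\]

Choose $i_0$ so that $b$ involves no $z^i_n$ with $i>i_0$. The free
product of $A_1$ with the free $\cC$-algebra on $z^1,\ldots,z^{i_0}$
is a $\cC$-subalgebra of $A$, so it contains the entries of every
$\sigma_W(b)$. Let $X$ be an $s\times r$ matrix whose entries are
distinct generators $z^i_0$ with $i>i_0$. The entries of
$\sigma_{W_n}(X)$ are then distinct free generators of $F$, taken from
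the $z^i_n$ with $i>i_0$. Lemma \ref{prime} shows that
$\sigma_{W_n}(bX)=\sigma_{W_n}(b)\sigma_{W_n}(X)$ is prime to $x$ for
every $n$. By (\ref{inS}), $bX$ is invertible over $T$, and the claim
follows.

Now suppose that $a_1T\cap a_2T=0$ for some nonzero $a_1,a_2\in T$,
and put $Q=T/(a_1T+a_2T)$. The resolution $0\to T^2\to T\to Q\to0$
gives
\[Q\otimes_TD=0,\qquad\Tor_1^T(Q,D)\neq0.\]
By (\ref{facts})(v), $Q\cong M\otimes_FT$ for a finitely presented
$F$-module $M$. As $M\otimes_FD=0$, a presentation matrix of $M$ has a
full square submatrix using all its rows, so $M$ is an image of a
torsion module. The torsion quotients of $M$ therefore have bounded
length. Let $M/M_1$ be one of greatest length.

Then $M_1$ is finitely presented, and $M_1\otimes_FD=0$ because
$\Tor_1^F(M/M_1,D)=0$. So $M_1$ too is an image of a torsion module,
and its image under any map to a torsion module is torsion. Since
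$\cT$ is closed under extensions, the choice of $M_1$ forces that
image to be zero. By the claim, $Q\cong(M/M_1)\otimes_FT$. Thus $Q$ is
the cokernel of a square matrix which is invertible over $D$, and
$\Tor_1^T(Q,D)=0$. This contradiction shows that $T$ is right Ore.

For the left Ore condition, repeat the argument with left modules,
replacing $S$ by $F/Fx$ and $bX$ by $Xb$. The results of \S\ref{free}
and Lemma \ref{prime} apply on the left because $F^{\mathrm{op}}$ is a
free algebra, the left cokernels of $x$ and the $\Xi_n$ being simple
by duality. The left-hand forms of (\ref{twistcoker}) and
(\ref{adjoint}) were noted in (\ref{bimod}). Proposition \ref{Afull}
and the right side of (\ref{inS}) do not depend on a choice of side.
\end{proof}

\subsection{Proof of Theorem C}\label{proofC}
The domain $T$ is hereditary by (\ref{facts})(vi). Let $J$ be a
nonzero right ideal, and choose a dual basis
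$(a_\lambda,f_\lambda)$ for the projective module $J$. By Proposition
\ref{orecond}, $J$ is uniform, so every nonzero map $J\to T$ is
injective. Only finitely many $f_\lambda$ are nonzero on a given
nonzero element of $J$. Hence only finitely many are nonzero at all,
and $J$ is finitely generated. Left ideals are treated in the same
way, so $T$ is Noetherian.

By Lemma \ref{ringT}, $T$ is a $\cC$-algebra and $x$ is a nonzero
non-unit of $T$. Let $R$ be the trimmed double Ore extension of $T$
given by Lemma \ref{bimod}. By (\ref{twistcoker}) and its left-hand
form, $R_n/xR_n$ and $R_n/R_nx$ are the cokernel and the left cokernel
of $\sigma_{W_n}(x)$ over $T$. By Proposition \ref{universal}, these
are $(T/xT)^{m_n}$ and $(T/Tx)^{m_n}$. \qed

\begin{thebibliography}{99}

\bibitem{Bar} L. Bartholdi, \emph{Amenability of Lie, group and Hopf
algebras}, arXiv:2609.10373.

\bibitem{BD} G. M. Bergman and W. Dicks, \emph{Universal derivations
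and universal ring constructions}, Pacific J. Math. \textbf{79}
(1978), 293--337.

\bibitem{Bi} J. Bichon, \emph{The representation category of the
quantum group of a non-degenerate bilinear form}, Comm. Algebra
\textbf{31} (2003), 4831--4851.

\bibitem{CLM} P. A. A. B. Carvalho, S. A. Lopes and J. Matczuk,
\emph{Double Ore extensions versus iterated Ore extensions}, Comm.
Algebra \textbf{39} (2011), 2838--2848.

\bibitem{CN} D. Chan and A. Nyman, \emph{Species and non-commutative
$\mathbb{P}^1$'s over non-algebraic bimodules}, J. Algebra
\textbf{460} (2016), 143--180.

\bibitem{C1} P. M. Cohn, \emph{Skew fields: theory of general division
rings}, Cambridge University Press, 1995.

\bibitem{C2} P. M. Cohn, \emph{Free ideal rings and localization in
general rings}, Cambridge University Press, 2006.

\bibitem{CS} P. M. Cohn and A. H. Schofield, \emph{Two examples of
principal ideal domains}, Bull. London Math. Soc. \textbf{17} (1985),
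25--28.

\bibitem{EO} P. Etingof and V. Ostrik, \emph{Module categories over
representations of $SL_q(2)$ and graphs}, Math. Res. Lett. \textbf{11}
(2004), 103--114.

\bibitem{J} J. C. Jantzen, \emph{Lectures on quantum groups}, Graduate
Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem{Sch} A. H. Schofield, \emph{Representations of rings over
skew fields}, London Math. Soc. Lecture Note Series 92, Cambridge
University Press, 1985.

\bibitem{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded
Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997),
1593--1605.

\bibitem{Tu} V. G. Turaev, \emph{Quantum invariants of knots and
3-manifolds}, de Gruyter, 1994.

\bibitem{VdB} M. Van den Bergh, \emph{Non-commutative
$\mathbb{P}^1$-bundles over commutative schemes}, Trans. Amer. Math.
Soc. \textbf{364} (2012), 6279--6313.

\bibitem{ZZ1} J. J. Zhang and J. Zhang, \emph{Double Ore extensions},
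J. Pure Appl. Algebra \textbf{212} (2008), 2668--2690.

\bibitem{ZZ2} J. J. Zhang and J. Zhang, \emph{Double extension regular
algebras of type $(14641)$}, J. Algebra \textbf{322} (2009), 373--409.

\end{thebibliography}
\end{document}
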